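\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{mainlem}[defi]{Main Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{ques}[defi]{Question}
\newtheorem{obs}[defi]{Observation}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\add}{{\mathsf{add}}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\supp}{{\mathrm{supp}}}
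\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\ha}{{}^\frown}

\title{The Bartoszy\'nski--Raisonnier--Stern Theorem\\ can fail for the higher null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For inaccessible $\kappa$, Shelah defined an ideal $\N_\kappa$ on $2^\kappa$ which plays the role of the null ideal. Baumhauer, Goldstern and Shelah conjectured that its additivity can be larger than that of the meager ideal $\M_\kappa$. We prove this conjecture. From a supercompact cardinal we obtain a model in which $\kappa$ is weakly compact and
$\add(\M_\kappa)<\add(\N_\kappa)=\cof(\N_\kappa)<\cof(\M_\kappa)$.
Thus both halves of the Bartoszy\'nski--Raisonnier--Stern Theorem fail. The main tool is a preservation theorem for a submodel of a $<\kappa$-support iteration of localization forcings.
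\end{abstract}

\section{Introduction}

Measure and category on the real line are not symmetric. By a theorem of Bartoszy\'nski~\cite{Ba84} and of Raisonnier and Stern~\cite{RS85}, the null ideal $\N$ and the meager ideal $\M$ satisfy $\add(\N)\leq\add(\M)$ and $\cof(\M)\leq\cof(\N)$. The proof has two steps. The invariants of $\N$ are first expressed in terms of localization by slaloms, and slaloms are then used to cover meager sets.

Brendle, Brooke-Taylor, Friedman and Montoya~\cite{BBFM18} carried out the second step for the ideal $\M_\kappa$ of $\kappa$-meager subsets of $2^\kappa$, where $\kappa$ is inaccessible. In their diagram, localization cardinals take the place of the invariants of measure, and no null ideal occurs. Such an ideal $\N_\kappa$ was introduced by Shelah~\cite{Sh17}. It comes from a tree forcing $\QQ_\kappa$ which is $\kappa^+$-cc, strategically closed and, for weakly compact $\kappa$, $\kappa^\kappa$-bounding, and which therefore resembles random forcing.

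Baumhauer, Goldstern and Shelah~\cite{BGS21} built a Cicho\'n diagram around $\N_\kappa$, but obtained the Bartoszy\'nski--Raisonnier--Stern inequalities only under extra hypotheses. For example, $\add(\N_\kappa)\leq\add(\M_\kappa)$ holds if $\add(\M_\kappa)<\bb_\kappa$, and the weaker $\add(\N_\kappa)\leq\dd_\kappa$ holds for Mahlo $\kappa$. They conjectured that $\add(\N_\kappa)>\add(\M_\kappa)$ is consistent for a sufficiently large cardinal $\kappa$~\cite[Section 5]{BGS21}. We prove this together with its dual.

\begin{thm}\label{main}
Let $\kappa$ be supercompact, let $\kappa<\lambda=\cf(\lambda)\leq\mu=\mu^\kappa$, and assume there is no inaccessible cardinal in $(\kappa,\mu]$. There is a generic extension, preserving cofinalities $\geq\kappa$, in which $\kappa$ is weakly compact and
\begin{gather*}
\add(\M_\kappa)=\bb_\kappa=\kappa^+,\qquad \add(\N_\kappa)=\cof(\N_\kappa)=\lambda,\\
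\dd_\kappa=\cof(\M_\kappa)=2^\kappa=\mu.
\end{gather*}
\end{thm}

We replace measure by localization, iterate a localization forcing with supports of size $<\kappa$, and prove preservation for the entire construction at once, using, as in~\cite{BBFM18}, conditions whose stems are decided. Our slaloms take null sets as values, and what must be preserved is an unbounded family.

For a single step, compactness arguments going back to Miller~\cite{Mi81} show that forcings of this kind add no dominating function when $\kappa$ is weakly compact (see~\cite{Sh20,Ro26}). For $\kappa=\omega$ such arguments can be iterated by means of the ultrafilter limits of Goldstern, Mej\'\i a and Shelah~\cite{GMS16}. For uncountable $\kappa$ the ultrafilters must be $\kappa$-complete, and completeness may be lost at stages of countable cofinality. The closest earlier result is Shelah's model~\cite{Sh20} of $\cov(\M_\kappa)<\dd_\kappa$, which also starts from a supercompact cardinal and relies on his corrected iterations~\cite{Sh23}. The survey~\cite{vdV25} explains the difficulties.

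We do not build ultrafilters along the iteration. We fix one normal measure in the final extension and keep only the localization generics added at stages to which this measure restricts. Every stage adds many copies of its forcing, and permuting the copies disposes of the other stages. The idea of keeping only some generics of a larger iteration is due to Shelah~\cite{Sh20,Sh23}. Stages to which a normal measure restricts were used in~\cite{DS03} and~\cite{BFFM17}.

Section 2 defines the null ideal. Section 3 contains the ZFC-results on slaloms, and Section 4 describes the iteration. In Section 5 we define the submodel, show that it preserves unbounded families and weak compactness, and deduce Theorem~\ref{main}.

\section{Preliminaries}

Inaccessible means strongly inaccessible, and $\kappa$ is always inaccessible. The ideal $\M_\kappa$ consists of the unions of $\kappa$ many nowhere dense subsets of $2^\kappa$ in the $<\kappa$-box topology. The cardinals $\bb_\kappa$ and $\dd_\kappa$ are the least sizes of an unbounded and of a cofinal subset of $(\kappa^\kappa,\leq^*)$. By~\cite[Section 3]{BBFM18},
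\begin{equation}\label{known}
\kappa^+\leq\add(\M_\kappa)\leq\bb_\kappa\leq\dd_\kappa\leq\cof(\M_\kappa)\leq2^\kappa.
\end{equation}
We write $\ell(\tau)$ for the length of a sequence and $[T]$ for the set of cofinal branches of a tree.

A set $S\sub\kappa$ of inaccessibles is {\em nowhere stationary} if $S\cap\delta$ is nonstationary in $\delta$ for all inaccessible $\delta\leq\kappa$. Discrete sets of inaccessibles are examples. A limit ordinal which is not inaccessible has a club containing no inaccessibles. So if $S$ is nowhere stationary, every limit ordinal $\beta\leq\kappa$ has a club disjoint from $S$.

\begin{defi}[Shelah~\cite{Sh17}; see also~\cite{BGS21}]
The following are defined by recursion on the inaccessible cardinal $\kappa$.
\begin{itemize}
\item A {\em null slalom on $\kappa$}, or just a {\em slalom}, is a function $w$ on $\kappa$ such that $\supp(w)=\{\delta:w(\delta)\neq\emptyset\}$ is a nowhere stationary set of inaccessibles and $w(\delta)\in\N_\delta$ for $\delta\in\supp(w)$.
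\item For $\tau\in2^{<\kappa}$ and a slalom $w$, the tree $T(\tau,w)$ consists of the initial segments of $\tau$ and of all $\sigma\in2^{<\kappa}$ extending $\tau$ such that $\sigma\re\delta\notin w(\delta)$ whenever $\ell(\tau)<\delta\leq\ell(\sigma)$. We call $\tau$ its {\em trunk}. The forcing $\QQ_\kappa$ is the set of these trees, ordered by inclusion.
\item $\N_\kappa$ consists of the sets covered by $\kappa$ many sets of the form $2^\kappa\sem\bigcup_{p\in J}[p]$ with $J\sub\QQ_\kappa$ predense.
\end{itemize}
\end{defi}

This ideal is called $\mathrm{id}(\QQ_\kappa)$ in~\cite{Sh17,BGS21}. It contains all singletons, and $2^\kappa\notin\N_\kappa$~\cite{Sh17}.

Unions and inclusions of slaloms are meant pointwise, and $v\sub^*w$ means that $v(\delta)\sub w(\delta)$ for all large $\delta$. Let $w^{>\alpha}$ agree with $w$ above $\alpha$ and be empty elsewhere. A slalom on $\delta<\kappa$ is also regarded as a slalom on $\kappa$.

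\begin{obs}\label{basic}
\begin{enumerate}
\item If $\ell(\sigma)\leq\ell(\tau)$, then $T(\sigma,v)$ and $T(\tau,w)$ are compatible if and only if $\tau\in T(\sigma,v)$.
\item If $w_\nu$, $\nu<\kappa$, are slaloms, so is their {\em diagonal union} $\delta\mapsto\bigcup_{\nu<\delta}w_\nu(\delta)$.
\item If $\theta<\kappa$, there is no inaccessible in $(\alpha,\theta]$, and $w_\nu$, $\nu<\theta$, are slaloms, then so is $\bigcup_{\nu<\theta}w_\nu^{>\alpha}$.
\end{enumerate}
\end{obs}

\begin{proof}
(i) The trunk of a common extension extends $\tau$ and lies in $T(\sigma,v)$. Conversely, if $\tau\in T(\sigma,v)$, then $T(\tau,v\cup w)$ is a common extension. Part (ii) holds because nonstationary ideals are normal and $\N_\delta$ is closed under unions of size $\delta$. Part (iii) follows from (ii).
\end{proof}

A forcing is {\em $\kappa$-strategically closed} if player II can survive for $\kappa$ moves in the game of building a decreasing sequence. Here II starts with the trivial condition and moves at all even stages, including limits. This property is preserved by products and iterations with supports of size $<\kappa$, and it implies that no sequences of length $<\kappa$ are added. See~\cite{Cu10} for this and for the lifting of embeddings.

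\section{ZFC-results}

\subsection{Null sets and slaloms}

\begin{defi}
A slalom is {\em reduced} if its support contains no weakly compact cardinal. For a slalom $w$ let
\[A_w=\{x\in2^\kappa: x\re\delta\in w(\delta)\text{ for cofinally many }\delta<\kappa\}.\]
\end{defi}

Clearly $v\sub^*w$ implies $A_v\sub A_w$. The next proposition is essentially contained in~\cite{Sh17,BGS21}. We prove the exact form we need.

\begin{prop}\label{cover}
Let $\kappa$ be weakly compact. Then $A\in\N_\kappa$ if and only if $A\sub A_w$ for some reduced slalom $w$.
\end{prop}

\begin{proof}
The conditions $T(\tau,v)$ with $v\supseteq w$ are dense and have no branch in $A_w$. So $A_w\in\N_\kappa$.

We prove the converse by induction on $\kappa$. Let $J_i$, $i<\kappa$, be maximal antichains such that $A$ is disjoint from $\bigcap_i\bigcup_{p\in J_i}[p]$. Write $p=T(\tau_p,w_p)$.

We claim that for all $i$ and $\tau$ there is $\alpha(i,\tau)<\kappa$ such that every condition with trunk $\tau$ is compatible with some $p\in J_i$ with $\ell(\tau_p)<\alpha(i,\tau)$. If not, choose a counterexample $T(\tau,z_\alpha)$ for each $\alpha<\kappa$. By the tree property there is $z$ such that each $z\re\beta$ equals $z_\alpha\re\beta$ for some $\alpha\geq\beta$. The support of $z$ is nonstationary in every inaccessible below $\kappa$. By weak compactness it is nonstationary in $\kappa$, so $z$ is a slalom. By Observation~\ref{basic}(i), $T(\tau,z)$ is incompatible with every member of $J_i$, a contradiction.

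Let $S$ be an unbounded discrete set of inaccessibles $\delta$ such that $\alpha(i,\tau)<\delta$ for all $i<\delta$ and $\tau\in2^{<\delta}$. For $i<\delta\in S$, the set
\[J_i^\delta=\{p\cap2^{<\delta}:p\in J_i,\ \ell(\tau_p)<\delta\}\]
is predense in $\QQ_\delta$. Hence $u(\delta)=2^\delta\sem\bigcap_{i<\delta}\bigcup_{q\in J_i^\delta}[q]$, for $\delta\in S$, defines a slalom $u$ with support contained in $S$. Members of an antichain have distinct trunks. So by Observation~\ref{basic}(ii) and (iii),
\[v(\delta)=\bigcup\{w_p(\delta):i<\delta,\ p\in J_i,\ \ell(\tau_p)<\delta\}\]
also defines a slalom. Put $w=u\cup v$. Given $x\notin A_w$ and $i<\kappa$, pick $\delta\in S$ above $i$ such that $x\re\gamma\notin w(\gamma)$ for all $\gamma\geq\delta$. By the definition of $u$, there is $p\in J_i$ with $\ell(\tau_p)<\delta$ and $x\re\delta\in[p\cap2^{<\delta}]$. By the definition of $v$, $x\in[p]$. Thus $A\sub A_w$.

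It remains to make $w$ reduced. For all $\alpha<\beta\leq\kappa$ there is an injection $f$ on $\supp(w)\cap(\alpha,\beta]$ with $\alpha\leq f(\delta)<\delta$. This is proved by induction on $\beta$. In the limit case, take a club in $\beta$ which starts with $\alpha+1$ and misses $\supp(w)$, combine the injections for its intervals, and send $\beta$ to $\alpha$ if necessary. So there is an injective regressive $f$ on $\supp(w)$.

For weakly compact $\delta\in\supp(w)$, the induction hypothesis gives a reduced slalom $y_{f(\delta)}$ on $\delta$ such that $w(\delta)\sub A_{y_{f(\delta)}}$, computed in $2^\delta$. Let all other $y_\nu$ be empty. Obtain $w'$ from $w$ by deleting the values at weakly compact cardinals and adding the diagonal union of the $y_\nu$. Then $w'$ is reduced and $A_w\sub A_{w'}$.
\end{proof}

\subsection{Slaloms and normal measures}

Reduced slaloms have the following compactness property.

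\begin{lem}\label{limit}
Let $U$ be a normal measure on $\kappa$ and let $w_\nu$, $\nu<\kappa$, be reduced slaloms. There is $B\in U$ such that $\bigcup_{\nu\in B}w_\nu$ is a reduced slalom.
\end{lem}

\begin{proof}
We have $w_\nu\re\nu\sub V_\nu$ for inaccessible $\nu$. By normality there are a function $w$ and a set $B\in U$ of weakly compact cardinals such that $w_\nu\re\nu=w\re\nu$ for $\nu\in B$. As in the previous proof, weak compactness of $\kappa$ shows that $w$ is a slalom, and it is reduced. Since $w_\nu(\nu)=\emptyset$ for $\nu\in B$,
\[\bigcup_{\nu\in B}w_\nu(\delta)=w(\delta)\cup\bigcup_{\nu\in B\cap\delta}w_\nu(\delta)\]
for all $\delta$. Now apply Observation~\ref{basic}(ii).
\end{proof}

The restriction to reduced slaloms is essential for Theorem~\ref{main}. The next result, which is not needed later, shows that localizing all slaloms makes $\bb_\kappa$ large.

\begin{prop}
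Let $\kappa$ be Mahlo. If every family of $\theta$ slaloms has a $\sub^*$-upper bound, then $\theta<\bb_\kappa$.
\end{prop}

\begin{proof}
Given clubs $C^i_0$, $i<\theta$, it suffices to find an unbounded set almost contained in each of them. Suppose the clubs $C^i_n$ are defined. The inaccessible isolated points of $C^i_n$ form the support $S^i_n$ of a slalom. So there is a club $D_n$ which has bounded intersection with every $S^i_n$. Obtain $C^i_{n+1}$ by adding points to each gap $(\alpha,\beta)$ of $C^i_n$. If $\beta$ is inaccessible or a successor, add $\max(D_n\cap\beta)$, provided it exists and lies in the gap. Otherwise add a closed cofinal subset of the gap containing no inaccessibles.

Fix $i$. Let $\delta\in\bigcap_nD_n$ be inaccessible and above $\min(C^i_0)$ and all the sets $D_n\cap S^i_n$. Suppose $\delta$ lies in a gap $(\alpha,\beta)$ of $C^i_n$. Then $\min(C^i_{n+1}\sem\delta)<\beta$. Also $\delta\notin C^i_{n+1}$, because $\delta$ could only have been added as an isolated point. As there is no infinite descending sequence of ordinals, $\delta\in C^i_0$.
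\end{proof}

\section{An iteration with support of size $<\kappa$}

\subsection{Null localization forcing}

Our forcing resembles the localization forcings of~\cite[Section 4]{BBFM18}, but uses reduced slaloms. Related amoeba forcings appear in~\cite{BGS21}.

\begin{defi}
A {\em stem of height $\alpha<\kappa$} is a pair $s=(u,d)$, where $d$ is a closed set with minimum $0$ and maximum $\alpha$, and $u$ is a reduced slalom with $\supp(u)\sub\alpha\sem d$. A stem $s'=(u',d')$ {\em extends} $s$ if $d'\cap(\alpha+1)=d$ and $u'\re\alpha=u\re\alpha$. The forcing $\LL_\kappa$ is given as follows:
\begin{itemize}
\item conditions are pairs $(s,w)$ of a stem and a reduced slalom;
\item if $s$ and $s'=(u',d')$ have heights $\alpha$ and $\alpha'$, then $(s',w')\leq(s,w)$ means that $s'$ extends $s$, $w(\delta)\sub u'(\delta)$ for $\alpha<\delta\leq\alpha'$, and $w(\delta)\sub w'(\delta)$ for $\delta>\alpha'$.
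\end{itemize}
\end{defi}

Two conditions with the same stem are compatible. A condition $(s,w)$ can be extended to any greater height $\alpha'\notin\supp(w)$, by copying $w$ up to $\alpha'$ and adding $\alpha'$ to $d$.

\begin{lem}\label{closure}
Let $((s_i,w_i):i<\sigma)$ be decreasing, with $\sigma<\kappa$. Suppose the supremum $\alpha$ of the heights is not attained, $\sigma\leq\alpha$, and $\alpha\notin\supp(w_i)$ for all $i$. Then there is a lower bound whose stem depends only on the $s_i$. Moreover, $\LL_\kappa$ is $\kappa$-strategically closed.
\end{lem}

\begin{proof}
Write $s_i=(u_i,d_i)$. Take the stem $(\bigcup_iu_i,\bigcup_id_i\cup\{\alpha\})$ and the slalom $\bigcup_iw_i^{>\alpha}$. The club $\bigcup_id_i$ of $\alpha$ misses the support of $\bigcup_iu_i$, so this is a condition, and it is a lower bound.

For each slalom played in the game, II fixes a club missing its support. At each of her successor moves she raises the height to a point of all clubs fixed so far. Then the first part applies at every limit stage.
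\end{proof}

The union of the stems in a generic filter is a pair $X=(\varphi,C)$, where $\varphi$ is a reduced slalom and $C$ is a club missing its support. Say that $X$ {\em satisfies} $(s,w)$ if $s$ is an initial segment of $X$ and $w(\delta)\sub\varphi(\delta)$ for all $\delta$ above the height of $s$. Two conditions satisfied by $X$ are compatible: take the longer stem and the union of the slaloms. Hence the generic filter consists exactly of the conditions satisfied by $X$. By density, $w\sub^*\varphi$ for every reduced slalom $w$ of the ground model.

We also use Cohen forcing $\CC_\kappa=\kappa^{<\kappa}$. A Cohen condition is its own stem, its height is its length, and it is satisfied by the functions extending it.

\subsection{The iteration}

Assume $\mu=\mu^\kappa$ and put $\Theta=\mu^+$. Let $(\PP_\xi,\dot\RR_\xi:\xi<\Theta)$ be the $<\kappa$-support iteration in which $\dot\RR_\xi$ names the $<\kappa$-support product of $\kappa^+$ copies of $\LL_\kappa$ for even $\xi$, and of $\CC_\kappa$ for odd $\xi$. It is $\kappa$-strategically closed. So all intermediate models have the same $V_\kappa$ and the same ideals $\N_\delta$ for $\delta<\kappa$.

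A {\em coordinate of level $\xi$} is a pair $x=(\xi,i)$ with $i<\kappa^+$. Given a generic $G$, let $X_x$ be the object added at $x$. At even levels write $X_x=(\varphi_x,C_x)$.

A condition $p$ is {\em determined} if it is given by a set $\dom(p)$ of fewer than $\kappa$ coordinates, a ground model stem for each $x\in\dom(p)$ and, if $x$ has even level $\xi$, a $\PP_\xi$-name for a reduced slalom. We denote the part of $p$ at $x$ by $p(x)$.

\begin{lem}
The determined conditions are dense, and every $\PP_\xi$ is $\kappa^+$-cc.
\end{lem}

\begin{proof}
This is the argument with canonical lower bounds from~\cite[Section 4]{BBFM18}. Given $p_0$, use distributivity to choose $p_{n+1}\leq p_n$ such that, for all $\xi\in\supp(p_n)$, $p_{n+1}\re\xi$ decides the domain and the stems of $p_n(\xi)$ and forces that $p_{n+1}(\xi)$ properly extends these stems. The limit heights have cofinality $\omega$, so Lemma~\ref{closure} gives a determined lower bound. Two determined conditions with the same stems on their common coordinates are compatible. The chain condition follows by the $\Delta$-system lemma.
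\end{proof}

We use nice names throughout. So for $\xi<\Theta$, $|\PP_\xi|\leq\mu$ and there are at most $\mu$ nice $\PP_\xi$-names for subsets of $\kappa$.

For limit $\xi$, a condition $p\in\PP_\xi$ lies in $G_\xi$ as soon as $p\re\zeta\in G_\zeta$ for all $\zeta<\xi$. Indeed, if $q$ forces the latter, a common extension of $p$ and $q$ can be built level by level. Thus a determined $p$ lies in $G$ if and only if $X_x$ satisfies $p(x)^G$ for all $x\in\dom(p)$.

A {\em small permutation} is a permutation of the coordinates which preserves levels and moves fewer than $\kappa$ points. All small permutations of $V[G]$ lie in $V$. Each $\RR_\xi$ is defined in $V[G_\xi]$ without reference to $G_\xi$. Hence a small permutation $\pi$ induces an automorphism of the iteration, by recursion on levels. We obtain a generic filter $G^\pi$ whose object at $x$ is $X_{\pi(x)}$. The filter $G^\pi_\xi$ depends only on $G_\xi$ and on the restriction $\pi\re\xi$ of $\pi$ to the levels below $\xi$, and $V[G^\pi_\xi]=V[G_\xi]$.

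We shall need canonical approximations to the generic filter. Let $\vartheta\leq\Theta$. Let $M\prec(H(\chi),\in,<^*)$ have size $\kappa$, be closed under sequences of length $<\kappa$, and contain $\PP_\vartheta$. Enumerate $M$ in type $\kappa$, and let $M_\nu$ consist of its first $\nu$ elements. In $V[G]$, define a determined condition $p_\nu\in\PP_\vartheta\cap M$ for each $\nu<\kappa$:
\begin{itemize}
\item $\dom(p_\nu)$ is the set of coordinates in $M_\nu$ of level $<\vartheta$;
\item the stem at $x$ is the longest initial segment of $X_x$ of height $\leq\nu$;
\item at a coordinate of even level $\xi$, the slalom is named by the union of the $\dot w^{>\nu}$, where $\dot w\in M_\nu$ ranges over the $\PP_\xi$-names for reduced slaloms.
\end{itemize}
The sequence $(p_\nu(\xi):\nu<\kappa)$ is defined from $G_{\xi+1}$, uniformly in $\xi$.

\begin{lem}\label{approx}
If $p\in G_\vartheta\cap M$, then $p_\nu\leq p$ for all weakly compact $\nu$ in some club.
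\end{lem}

\begin{proof}
By the $\kappa^+$-cc, $G_\vartheta\cap M$ meets every dense set in $M$. Let $H$ be the set of its determined members. For club many $\nu$, each $p\in H\cap M_\nu$ has the following two properties. Its coordinates and slalom names lie in $M_\nu$. For each $\beta<\nu$, some $p'\leq p$ in $H\cap M_\nu$ has stems of heights in $(\beta,\nu)$ on all of $\dom(p)$.

Fix such a $\nu$ which is weakly compact. We show by induction on $\xi$ that $p_\nu\re\xi\leq p\re\xi$ for all $p\in H\cap M_\nu$. Let $x\in\dom(p)$ have level $\xi$. The stem of $p_\nu$ at $x$ has height $\nu$ and extends that of $p$. If $\xi$ is even, let $\dot w$ be the slalom name in $p(x)$. The required inclusions for $\dot w(\delta)$ with $\delta<\nu$ are forced by the conditions $p'\re\xi$, and hence by $p_\nu\re\xi$. We have $\dot w(\nu)=\emptyset$ because $\dot w$ is reduced. Above $\nu$, the slalom of $p_\nu(x)$ contains $\dot w$ by definition.
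\end{proof}

\subsection{Measurability}

The ground model is prepared by Laver's method~\cite{La78}.

\begin{prop}\label{prep}
Let $\kappa$ and $\mu$ be as in Theorem~\ref{main}. There is a generic extension $V$, preserving cofinalities $\geq\kappa$, in which $\kappa$ is inaccessible and:
\begin{enumerate}
\item $2^\kappa=\mu=\mu^\kappa$;
\item there are $f_i\in\kappa^\kappa$, $i<\mu$, such that $\{f_i:i\in I\}$ is unbounded for every $I\in[\mu]^{\kappa^+}$;
\item $\PP_\Theta$ forces that $\kappa$ is measurable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be a Laver function. Perform the Easton support iteration of length $\kappa$ which uses $\dot R$ at stage $\delta$ if $\delta$ is inaccessible, $L[\delta]\sub V_\delta$, and $L(\delta)=(\dot R,\gamma)$ with $\dot R$ a name for a $\delta$-strategically closed forcing. All other stages are trivial. Then add $\mu$ many $\kappa$-Cohen functions $f_i$, and call the resulting model $V$. Everything except (iii) is standard.

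Let $G$ be $\PP_\Theta$-generic over $V$. In the original model put $\gamma=2^\Theta$, and take a $\gamma$-supercompactness embedding $j$ with $j(L)(\kappa)=(\dot R,\gamma)$, where $\dot R$ names the Cohen forcing followed by $\PP_\Theta$. Force over $V[G]$ with the tail of the image of the Easton iteration, and then with the image of the Cohen forcing below the usual master condition. This lifts $j$ to $j:V\to V^*$, where $V^*$ contains $G$ and $j\re\PP_\Theta$.

Define $m\in j(\PP_\Theta)$ on the coordinates $j(x)$. At odd levels its stem is $X_x$. If $x$ has even level $\xi$, its stem is $(\varphi_x,C_x\cup\{\kappa\})$, and its slalom is the union of all $j(\dot w)^{>\kappa}$ for nice $\PP_\xi$-names $\dot w$ for reduced slaloms. There is no inaccessible in $(\kappa,\gamma]$, so $m$ is a condition by Observation~\ref{basic}(iii).

By induction on $\xi$, $m\re j(\xi)\leq j(p\re\xi)$ for all determined $p\in G$. Indeed, assume this for $\xi$, and let $\dot w$ be as above. Then $m\re j(\xi)$ forces $j(\dot w)\re\kappa=\dot w^{G_\xi}$. If $\dot D$ names a club missing $\supp(\dot w)$, it also forces $\kappa\in j(\dot D)$, and so $j(\dot w)(\kappa)=\emptyset$. Together with the definition of $m$, this gives the statement for $\xi+1$.

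Force below $m$ and lift $j$ to $V[G]$. The forcing we have done over $V[G]$ is $(\gamma+1)$-strategically closed there. So the normal measure derived from the lifted embedding belongs to $V[G]$.
\end{proof}

\section{The model}

\subsection{The submodel}

Work over the model $V$ of Proposition~\ref{prep}, and fix a $\PP_\Theta$-name $\dot U$ for a normal measure on $\kappa$. For each nice name $\dot B$ for a subset of $\kappa$, fix a maximal antichain deciding $\dot B\in\dot U$. For club many $\eta<\Theta$, $\PP_\eta$ contains the antichains of all nice $\PP_\xi$-names with $\xi<\eta$. Let $E$ be the set of points of cofinality $>\kappa$ in this club. By the $\kappa^+$-cc, for each $\eta\in E$ there is a $\PP_\eta$-name for
\[U_\eta=U\cap V[G_\eta],\]
and $U_\eta$ is a normal measure in $V[G_\eta]$.

Let $\vartheta$ be the supremum of the first $\lambda$ members of $E$. Then $\cf(\vartheta)=\lambda$ and $\vartheta\in E$. Call a level below $\vartheta$ {\em kept} if it is odd or belongs to $E$, and {\em omitted} otherwise. Let $K$ be the set of coordinates of kept levels. Our model is
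\[W=V[(X_x:x\in K)].\]
It lies between $V$ and $V[G_\vartheta]$. Hence it has the same cofinalities and the same $V_\kappa$ as $V$, and it satisfies $2^\kappa=\mu$.

The model $W$ is the extension by the complete subalgebra generated by the statements ``$s$ is an initial segment of $\dot X_x$'' for $x\in K$. By the $\kappa^+$-cc, each element of this algebra is a $\kappa$-Borel combination of the generators. So every subset of $V_\kappa$ in $W$ has the form
\begin{equation}\label{code}
F(X_x:x\in a),
\end{equation}
where $a\sub K$ has size at most $\kappa$, $F$ is a $\kappa$-Borel code, and $a,F\in V$. The evaluation of such codes is absolute.

\begin{mainlem}\label{mainlem}
Let $a_0\sub a\sub K$ with $|a_0|<\kappa$ and $|a|\leq\kappa$, and let $s_x$, $x\in a_0$, be stems. Let $\dot r_\nu$, $\nu<\kappa$, be $\PP_\Theta$-names for determined conditions. Assume:
\begin{enumerate}
\item it is forced that $\dom(\dot r_\nu)\cap a=a_0$ and that $\dot r_\nu$ has stem $s_x$ at each $x\in a_0$;
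\item for $\eta\in E$, the sequence $(\dot r_\nu\re(\eta+1):\nu<\kappa)$ is given by a $\PP_\eta$-name.
\end{enumerate}
Then there is a determined $q$ with $\dom(q)=a_0$ which forces the following. There are small permutations $\pi_\nu$, $\nu<\kappa$, fixing $a$ pointwise, such that $(\pi_\nu\re\eta:\nu<\kappa)\in V[G_\eta]$ for all $\eta\in E$, and
\[\{\nu<\kappa:r_\nu\in G^{\pi_\nu}\}\in U.\]
\end{mainlem}

\begin{proof}
Let $G$ be any generic filter. We first attach a small permutation $\pi=\pi(r)$ to each determined $r$, by recursion on levels. Suppose $\pi\re\xi$ is defined. Evaluate by $G^\pi_\xi$ the names $r(x)$ for $x\in\dom(r)\sem a$ of level $\xi$. This gives fewer than $\kappa$ conditions in $V[G_\xi]$. Since $\RR_\xi$ has $\kappa^+$ factors, genericity yields distinct coordinates $y_x\notin a\cup\dom(r)$ of level $\xi$ such that $X_{y_x}$ satisfies the value of $r(x)$. Take the first such assignment in a fixed well-ordering from $V$. On level $\xi$, let $\pi$ exchange each $x$ with $y_x$.

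Then $\pi(r)$ fixes $a$ pointwise, and $G^{\pi(r)}$ meets the requirements of $r$ at all coordinates outside $a$. Moreover, $\pi(r)\re\eta$ is defined uniformly from $r\re\eta$ and $G_\eta$. Put $\pi_\nu=\pi(r_\nu)$. By (ii), $(\pi_\nu\re\eta:\nu<\kappa)$ has a $\PP_\eta$-name for each $\eta\in E$.

We now define $q$. If $x\in a_0$ has odd level, let $q(x)=s_x$. Otherwise the level $\eta$ of $x$ belongs to $E$. Let $w_{x,\nu}$ be the slalom of $r_\nu(x)$, evaluated by $G^{\pi_\nu}_\eta$. The sequence $(w_{x,\nu}:\nu<\kappa)$ has a $\PP_\eta$-name. By Lemma~\ref{limit} in $V[G_\eta]$, there are $\PP_\eta$-names for a set $B_x\in U_\eta$ and for the reduced slalom $w_x=\bigcup_{\nu\in B_x}w_{x,\nu}$. Let $q(x)=(s_x,\dot w_x)$.

Suppose $q\in G$. All the $B_x$ belong to the single measure $U$, so their intersection $B$ does too. If $\nu\in B$ and $x\in a_0$, then $X_{\pi_\nu(x)}=X_x$ satisfies $q(x)^G$, and hence it satisfies the value of $r_\nu(x)$ under $G^{\pi_\nu}$. The other coordinates of $r_\nu$ were handled by the choice of $\pi_\nu$. Thus $r_\nu\in G^{\pi_\nu}$.
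\end{proof}

\subsection{Unbounded families}

\begin{thm}\label{preserve}
For every $f\in\kappa^\kappa\cap W$ there are at most $\kappa$ many $i<\mu$ with $f_i\leq^*f$.
\end{thm}

\begin{proof}
Represent $f$ as in (\ref{code}). Let $\dot f$ name $F(\dot X_x:x\in a)$ if this belongs to $\kappa^\kappa$, and the zero function otherwise. Then $\dot f^{G^\pi}=\dot f^G$ for every generic $G$ and every small $\pi$ fixing $a$ pointwise.

Suppose the conclusion fails. In $V$ there is then a set $I$ of size $\kappa^+$ such that for each $i\in I$, some determined $r^i$ forces $f_i\leq\dot f$ beyond some $\beta_i<\kappa$. As $\kappa^{<\kappa}=\kappa$, we may assume that $\beta_i=\beta_*$, the set $\dom(r^i)\cap a$, and the stems of $r^i$ on this set do not depend on $i$. Since $\{f_i:i\in I\}$ is unbounded in $V$, there are $\beta>\beta_*$ and $i_\nu\in I$ such that $f_{i_\nu}(\beta)\geq\nu$ for all $\nu<\kappa$.

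Apply Main Lemma~\ref{mainlem} to the ground model sequence $r_\nu=r^{i_\nu}$, and let $G$ be a generic filter containing the resulting $q$. For unboundedly many $\nu$ we have $r_\nu\in G^{\pi_\nu}$, and therefore
$\dot f^G(\beta)=\dot f^{G^{\pi_\nu}}(\beta)\geq\nu$.
This is impossible.
\end{proof}

\subsection{Weak compactness}

The measure $U\cap W$ need not belong to $W$. To recover the tree property, we use the Cohen functions of $W$ to imitate the omitted levels over a model of size $\kappa$.

\begin{prop}\label{imitate}
Let $M\in V$ be as in Subsection 4.2, with $\PP_\vartheta,E\in M$. In $W$ there is an $M$-generic filter $g\sub\PP_\vartheta\cap M$ whose generic object at $x$ is $X_x$ for every $x\in K\cap M$.
\end{prop}

\begin{proof}
Extensions $M[g]$ are formed over the transitive collapse of $M$. They contain the true $V_\kappa$, and their reduced slaloms are reduced slaloms in any model containing them.

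Put $a=K\cap M$ and fix $i_*\in\kappa^+\sem M$. For each omitted level $\zeta\in M$ let $e_\zeta=(\zeta+1,i_*)$. This is a Cohen coordinate in $K\sem a$. Through the enumeration of $M$, we regard $X_{e_\zeta}$ and the stems at $e_\zeta$ as sequences of elements of $M$.

For omitted $\zeta\in M$, take the $<^*$-least name for a winning strategy of II on $\dot\RR_\zeta$. Given $t\in M^{<\kappa}$, let II follow this strategy. At his $\alpha$-th turn, for $\alpha<\ell(t)$, let I play the value of $t(\alpha)$ if $t(\alpha)$ is a $\PP_\zeta$-name whose value is a legal move. Otherwise I repeats the preceding move. Let $\dot h_\zeta(t)\in M$ name the move of II which follows these turns. Then $\dot h_\zeta(\emptyset)$ is trivial, $\dot h_\zeta(t)$ decreases as $t$ grows, and for every name $\dot z\in M$ it is forced that
\begin{equation}\label{request}
\dot z\leq\dot h_\zeta(t)\quad\Longrightarrow\quad\dot h_\zeta(t\ha\dot z)\leq\dot z.
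\end{equation}

We define $g_\xi$ by recursion on $\xi\in M\cap(\vartheta+1)$, assuming that the earlier $g_\zeta$ are $M$-generic filters. A condition $p\in\PP_\xi\cap M$ belongs to $g_\xi$ if for each $\zeta\in\supp(p)$:
\begin{itemize}
\item if $\zeta$ is kept, then $p(\zeta)^{g_\zeta}$ is satisfied coordinatewise by the objects $X_x$ of level $\zeta$;
\item if $\zeta$ is omitted, then $\dot h_\zeta(X_{e_\zeta}\re\alpha)^{g_\zeta}\leq p(\zeta)^{g_\zeta}$ for some $\alpha<\kappa$.
\end{itemize}
The recursion takes place in $W$, and for limit $\xi$ the set $g_\xi$ is defined from $G_\xi$. We prove by induction on $\xi$ that every condition forces $g_\xi$ to be an $M$-generic filter. Then $g=g_\vartheta$ is as required. So assume the statement below $\xi$.

\medskip\noindent{\em Claim.} For every determined $r$ there is a generic $G$ with the following property. Let $p_\nu$ be its approximations from Subsection 4.2. For $U$-almost all $\nu$ there is a generic $G^\nu$ containing $r$ such that $p_\nu\re\xi\in g^\nu_\xi$, where $g^\nu_\xi$ is computed from $G^\nu$.

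\medskip
Let $t_\zeta$ be the stem of $r$ at $e_\zeta$, which is empty if $e_\zeta\notin\dom(r)$. Let $p^*$ be the condition with $p^*(\zeta)=\dot h_\zeta(t_\zeta)$ at the omitted levels $\zeta\in M$, and trivial elsewhere. It has fewer than $\kappa$ nontrivial entries, so $p^*\in\PP_\vartheta\cap M$.

In any generic extension, obtain $r_\nu\leq r$ by extending the stem at $e_\zeta$ to $t_\zeta\ha p_\nu(\zeta)$, for every omitted $\zeta\in\supp(p_\nu)$. Here the name $p_\nu(\zeta)$ is an element of $M$. Nothing changes on $a$, and the new stems at level $\zeta+1$ are defined from $G_{\zeta+1}$. Hence Main Lemma~\ref{mainlem} applies. Its condition $q$ uses only kept levels and $p^*$ uses only omitted levels, so there is a generic $G$ containing both. Put $G^\nu=G^{\pi_\nu}$. By the Main Lemma and Lemma~\ref{approx}, $U$-almost all $\nu$ satisfy
\begin{equation}\label{good}
r_\nu\in G^\nu\quad\text{and}\quad p_\nu\leq p^*.
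\end{equation}

Consider $x\in a$ of even level $\eta<\xi$, so that $\eta\in E$. By the induction hypothesis, every $g^\nu_\eta$ is $M$-generic. The sequence of these filters lies in $V[G_\eta]$. If $x\in M_\nu$, let $v_{x,\nu}$ be the slalom of $p_\nu(x)$ evaluated by $g^\nu_\eta$, and otherwise let it be empty. Its support lies above $\nu$. So $\bigcup_\nu v_{x,\nu}$ is a diagonal union, and thus a reduced slalom in $V[G_\eta]$. It is therefore contained in $\varphi_x$ beyond some $\beta_x<\kappa$.

For club many $\nu$ we have $\beta_x<\nu$ for all such $x\in M_\nu$. Fix a $\nu$ in this club which satisfies (\ref{good}). We check the requirements for $p_\nu\re\xi\in g^\nu_\xi$ by induction on $\zeta\in\supp(p_\nu)\cap\xi$. Assume $p_\nu\re\zeta\in g^\nu_\zeta$.

If $\zeta$ is kept, each $x\in\dom(p_\nu)$ of level $\zeta$ lies in $a$. So the object of $G^\nu$ at $x$ is $X_x$. It extends the stem of $p_\nu(x)$, and at even levels $v_{x,\nu}\sub\varphi_x$ because $\beta_x<\nu$.

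If $\zeta$ is omitted, then $p_\nu\re\zeta$ forces $p_\nu(\zeta)\leq\dot h_\zeta(t_\zeta)$, because $p_\nu\leq p^*$. By (\ref{request}) it forces $\dot h_\zeta(t_\zeta\ha p_\nu(\zeta))\leq p_\nu(\zeta)$. Since $r_\nu\in G^\nu$, the object of $G^\nu$ at $e_\zeta$ extends $t_\zeta\ha p_\nu(\zeta)$. This proves the claim.

\medskip
Now let $D\in M$ be dense open in $\PP_\xi$, and apply the claim to an arbitrary determined $r$. As $G_\xi\cap M$ meets $D$, Lemma~\ref{approx} gives $p_\nu\re\xi\in D\cap g^\nu_\xi$ for $U$-almost all $\nu$. So $r$ does not force that $g_\xi$ misses $D$. Hence $g_\xi$ is forced to meet $D$.

The set $g_\xi$ is upward closed in $\PP_\xi\cap M$. To conclude that it is an $M$-generic filter, it remains to show that any two of its members are compatible. If $\xi=\zeta+1$, their values at $\zeta$ are either satisfied by the same objects or lie above members of one decreasing sequence. So these values are compatible in $M[g_\zeta]$, and some condition of $g_\zeta$ below both restrictions forces this.

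Let $\xi$ be a limit, and suppose that a determined $r$ forces $p,p'\in g_\xi$. Take $G$ from the claim and let $\zeta\in M\cap\xi$. For $U$-almost all $\nu$, the filter $g^\nu_\zeta$ contains both $p\re\zeta$ and $p_\nu\re\zeta$. By Lemma~\ref{approx}, $p\re\zeta$ is compatible with every member of $G_\zeta\cap M$, and so $p\re\zeta\in G_\zeta$. As $\supp(p)$ is an element and a subset of $M$, we get $p\in G_\xi$. Likewise $p'\in G_\xi$. Thus $p$ and $p'$ are compatible.
\end{proof}

\begin{cor}\label{wc}
$\kappa$ is weakly compact in $W$.
\end{cor}

\begin{proof}
We know that $\kappa$ is inaccessible in $W$. Let $T\sub V_\kappa$ be a $\kappa$-tree in $W$, represented as in (\ref{code}). Choose $M$ containing $F$ and $a$, and let $g\in W$ be given by Proposition~\ref{imitate}. Then $T\in M[g]$. Since $\vartheta\in E$, the forcing $\PP_\vartheta$ makes $\kappa$ measurable. So $T$ has a cofinal branch in $M[g]$, and hence in $W$.
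\end{proof}

\subsection{The cardinal invariants}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $W$, where $2^\kappa=\mu$ and $\kappa$ is weakly compact by Corollary~\ref{wc}. By Theorem~\ref{preserve}, $\{f_i:i<\kappa^+\}$ is unbounded, and fewer than $\mu$ functions cannot dominate all the $f_i$. So $\bb_\kappa=\kappa^+$ and $\dd_\kappa=\mu$. By (\ref{known}), $\add(\M_\kappa)=\kappa^+$ and $\cof(\M_\kappa)=\mu$.

For $\eta\in E\cap\vartheta$ let $N_\eta=A_{\varphi_{(\eta,0)}}\in\N_\kappa$. The slalom $\varphi_{(\eta,0)}$ almost contains every reduced slalom of $V[G_\eta]$, so the sets $N_\eta$ increase with $\eta$. Given $A\in\N_\kappa$, Proposition~\ref{cover} provides a reduced slalom $w$ with $A\sub A_w$. By the $\kappa^+$-cc and $\cf(\vartheta)>\kappa$, there is $\eta\in E\cap\vartheta$ such that $V[G_\eta]$ contains $w$ and a club missing its support. Then $A\sub N_\eta$.

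Thus $\N_\kappa$ has a cofinal chain of regular length $\lambda$. It has no largest member, because it is proper and contains all singletons. Therefore $\add(\N_\kappa)=\cof(\N_\kappa)=\lambda$.
\end{proof}

Taking $\lambda=\kappa^{++}$ and $\mu=(2^\kappa)^{++}$, we obtain the conjecture of~\cite{BGS21} and its dual.

\begin{cor}
If a supercompact cardinal is consistent, then so is a weakly compact cardinal $\kappa$ with
$\add(\M_\kappa)<\add(\N_\kappa)=\cof(\N_\kappa)<\cof(\M_\kappa)$.
\end{cor}

Our proof needs $\kappa$ to be measurable in $V[G]$, while it gives only weak compactness in $W$. This leaves two questions.

\begin{ques}
What is the consistency strength of $\add(\M_\kappa)<\add(\N_\kappa)$? Does a weakly compact cardinal suffice?
\end{ques}

\begin{ques}
Can $\add(\M_\kappa)<\add(\N_\kappa)$ hold at a supercompact cardinal?
\end{ques}

\begin{thebibliography}{BBFM18}

\bibitem[Ba84]{Ba84} T. Bartoszy\'nski, {\em Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. 281 (1984).

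\bibitem[BGS21]{BGS21} T. Baumhauer, M. Goldstern and S. Shelah, {\em The higher Cicho\'n diagram}, Fund. Math. 252 (2021).

\bibitem[BBFM18]{BBFM18} J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. Montoya, {\em Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018); arXiv:1611.08140.

\bibitem[BFFM17]{BFFM17} A. Brooke-Taylor, V. Fischer, S.-D. Friedman and D. Montoya, {\em Cardinal characteristics at $\kappa$ in a small $\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic 168 (2017).

\bibitem[Cu10]{Cu10} J. Cummings, {\em Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010.

\bibitem[DS03]{DS03} M. D\v zamonja and S. Shelah, {\em Universal graphs at the successor of a singular cardinal}, J. Symbolic Logic 68 (2003).

\bibitem[GMS16]{GMS16} M. Goldstern, D. Mej\'\i a and S. Shelah, {\em The left side of Cicho\'n's diagram}, Proc. Amer. Math. Soc. 144 (2016).

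\bibitem[La78]{La78} R. Laver, {\em Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem[Mi81]{Mi81} A. Miller, {\em Some properties of measure and category}, Trans. Amer. Math. Soc. 266 (1981).

\bibitem[RS85]{RS85} J. Raisonnier and J. Stern, {\em The strength of measurability hypotheses}, Israel J. Math. 50 (1985).\bibitem[Ro26]{Ro26} A. Ros{\l}anowski, {\em A case for clubs}, arXiv:2607.23923.

\bibitem[Sh17]{Sh17} S. Shelah, {\em A parallel to the null ideal for inaccessible $\lambda$: Part I}, Arch. Math. Logic 56 (2017).

\bibitem[Sh20]{Sh20} S. Shelah, {\em On $\mathrm{CON}(\mathfrak d_\lambda>\mathrm{cov}_\lambda(\mathrm{meagre}))$}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Sh23]{Sh23} S. Shelah, {\em Corrected iteration}, Boll. Unione Mat. Ital. 16 (2023).

\bibitem[vdV25]{vdV25} T. van der Vlugt, {\em The horizontal direction}, arXiv:2503.04471.

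\end{thebibliography}

\end{document}
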